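# The singular values of the GUE by Pythagoras' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The singular values of an $n\times n$ GUE matrix are distributed as the union of the positive eigenvalues of two independent anti-GUE matrices of orders $n$ and $n+1$. We give a two-step proof of this theorem of Forrester and Edelman–La Croix. We expand the Vandermonde determinant along its odd-power rows, and observe that the terms are orthogonal as functions of the signs of the eigenvalues.

## 1. The theorem and its history

A GUE matrix of order $n$ is a random Hermitian matrix $H$ with density proportional to $e^{-\operatorname{tr}H^2/2}$. An anti-GUE matrix of order $N$ is $iK$, where $K$ is real antisymmetric with independent standard normal entries above the diagonal. Almost surely it has $\lfloor N/2\rfloor$ positive eigenvalues, and these are its distinct nonzero singular values.

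For $x\in\mathbb R^n$, $\theta\in\mathbb R^m$ and $r\in\{0,1\}$, put

$$
\Delta(x)=\det\big(x_j^{\,i-1}\big)_{i,j=1}^n=\prod_{j<k}(x_k-x_j),
$$

$$
D_r(\theta)=\det\big(\theta_j^{\,2(i-1)+r}\big)_{i,j=1}^m=\prod_j\theta_j^{\,r}\prod_{j<k}(\theta_k^2-\theta_j^2).
$$

Thus $D_0$ is built from the first $m$ even powers and $D_1$ from the first $m$ odd powers. Empty determinants equal $1$.

Listed in uniformly random order, the eigenvalues of the GUE of order $n$ and the positive eigenvalues of the anti-GUE of order $2m+r$ have the respective densities

$$
p_n(x)\propto \Delta(x)^2e^{-\|x\|^2/2}\ \text{ on }\mathbb R^n,
\qquad
q_{2m+r}(\theta)\propto D_r(\theta)^2e^{-\|\theta\|^2/2}\ \text{ on }[0,\infty)^m.
\tag{1}
$$

These are textbook formulas [9, Ch. 3]. They are Weyl's integration formula for $\mathfrak u(n)$ and $\mathfrak{so}(2m+r)$, whose products of positive roots are $\Delta$ and $D_r$. They are also the starting point of [4], and they are the only facts about random matrices that we use.

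For $S\subseteq\{1,\dots,n\}$, write $S^c$ for its complement and $x_S$ for the subvector $(x_j)_{j\in S}$. For $\varepsilon\in\{\pm1\}^n$, write $\varepsilon x=(\varepsilon_1x_1,\dots,\varepsilon_nx_n)$ and $\varepsilon^S=\prod_{j\in S}\varepsilon_j$.

**Theorem** ([4, Theorem 1]). *For every $n\ge1$, the singular values of the GUE of order $n$ have the same distribution as the union of the distinct nonzero singular values of two independent anti-GUE matrices of orders $n$ and $n+1$. In terms of densities, for every $x\in[0,\infty)^n$,*

$$
\sum_{\varepsilon\in\{\pm1\}^n}p_n(\varepsilon x)
=\binom{n}{\lfloor n/2\rfloor}^{-1}\sum_{|S|=\lfloor n/2\rfloor}q_n(x_S)\,q_{n+1}(x_{S^c}).
\tag{2}
$$

**Previous proofs.** Forrester [5, Eq. (2.6)] obtained the decomposition for general even weights by factoring a determinant formula for a generating function; see also [1]. Edelman and La Croix [4] stated it in the form above and proved it by desymmetrizing the densities. Rains [10] had used a similar method for powers of Haar unitary matrices. Edelman and La Croix also noted that the theorem is equivalent to a map-enumeration identity which Jackson and Visentin [7] proved using characters of the symmetric group. Dubach [3] later rederived and generalized the theorem using Andréief's identity and product statistics. The proofs in [3, 4, 5] are the simplest I know.

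**What is new.** The contribution is the proof in Section 2. The proofs in [3, 4, 5] transform the *square* $\Delta^2$, factor the result, and transform back. We expand $\Delta$ *before* squaring. The terms are orthogonal, and their squares are already the terms on the right of (2), so neither transformation is needed. To my knowledge this proof has not appeared before. Related ideas are credited in Section 3.

## 2. The proof

We use Laplace's expansion: for a square matrix $V$ and a fixed set $R$ of rows,

$$
\det V=\sum_{|S|=|R|}\pm\det V_{R,S}\,\det V_{R^c,S^c},
$$

where $S$ runs over sets of columns and the signs depend only on $R$ and $S$.

**Step 1: expand.** Among the exponents $0,1,\dots,n-1$, there are $a=\lceil n/2\rceil$ even ones and $b=\lfloor n/2\rfloor$ odd ones. Expand $\Delta(\varepsilon x)$ along the rows with odd exponents. Since $D_1$ is odd and $D_0$ is even in each argument, this gives

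$$
\Delta(\varepsilon x)=\sum_{|S|=b}\pm\,\varepsilon^S\,D_1(x_S)\,D_0(x_{S^c}).
\tag{3}
$$

**Step 2: square and sum.** If $S\ne T$, then $\sum_\varepsilon\varepsilon^S\varepsilon^T=0$, because flipping a coordinate that lies in exactly one of $S,T$ negates the summand. So the cross terms cancel, and

$$
\sum_{\varepsilon}\Delta(\varepsilon x)^2=2^n\sum_{|S|=b}D_1(x_S)^2\,D_0(x_{S^c})^2.
\tag{4}
$$

**Conclusion.** Multiply (4) by $e^{-\|x\|^2/2}$. By (1),

$$
\sum_\varepsilon p_n(\varepsilon x)\ \propto\ \sum_{|S|=b}q_{2b+1}(x_S)\,q_{2a}(x_{S^c}).
$$

The orders $(2b+1,2a)$ are $(n,n+1)$ for odd $n$. For even $n$ they are $(n+1,n)$, and we exchange $S$ with $S^c$, which has the same size. Hence the two sides of (2) are proportional.

The left side of (2) is the density of the absolute values of the GUE eigenvalues, that is, of the singular values in random order. The right side is the density of the union of the two independent anti-GUE samples in random order, with $S$ the set of positions occupied by the first sample. Both integrate to $1$, so they are equal. $\blacksquare$

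**Example.** For $n=3$, the expansion is

$$
(y-x)(z-x)(z-y)=-x(z^2-y^2)+y(z^2-x^2)-z(y^2-x^2).
$$

Giving $x,y,z$ independent random signs gives the three terms independent random signs. The mean square is therefore

$$
x^2(z^2-y^2)^2+y^2(z^2-x^2)^2+z^2(y^2-x^2)^2.
$$

The three terms correspond to the three choices of the point that comes from the anti-GUE of order $3$.

## 3. Comparison with the earlier proofs

All the arguments compared here start from the densities (1). The difference is in what happens next.

**Desymmetrization** [4] proceeds as follows.

1. Rewrite $\Delta^2$ as a Hankel determinant of power sums.
2. Expand by multilinearity and discard the terms with a repeated variable. This writes the GUE density as a sum of $n!$ signed, nonsymmetric terms.
3. Derive the analogous representation of the anti-GUE densities.
4. Sum over signs inside each determinant to get a checkerboard matrix, permute it into blocks, and factor it.
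5. Regroup the $n!$ products by subsets, and use the anti-GUE representation in reverse.

**The test-function method** [3, 5], in the form given in [3], proceeds as follows.

1. Introduce the statistics $\mathbb E\prod_j g(x_j^2)$.
2. Convert them into determinants of integrals by Andréief's identity.
3. Observe that the matrix is a checkerboard, permute it into blocks, and factor it.
4. Apply Andréief's identity in reverse to each block.
5. Show that such statistics determine the law of an unordered sample. In [3] this uses a spanning lemma for symmetric polynomials and determinacy of the moment problem.

In both cases the factorization itself is easy. Most of the work lies in passing to an auxiliary object that factors and in returning from it to probability laws.

Section 2 removes that work. It has no Hankel or moment matrix, signed measure, sum over permutations, test function or uniqueness theorem. It also needs no orthogonal polynomials or correlation kernels. Its only determinants are the three that appear in (1), and each term of (3) becomes exactly one term of (2).

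Nor is the work concealed in Laplace's expansion. That formula holds for every matrix, and merely groups the terms of the determinant by the set of columns matched to $R$. We do not even need its signs.

The proof also explains why independence is compatible with eigenvalue repulsion. The Vandermonde determinant is already a sum of products, each with no interaction between the points in $S$ and those in $S^c$. Only the cross terms distinguish $\Delta^2$ from a mixture of such products, and forgetting the signs removes exactly those terms.

**Related ideas.** Splitting by parity is common to all the proofs above. The closest precedent for (3) is in Bornemann and La Croix's study of the GOE [2, §2]. They sort the rows of the Vandermonde matrix by parity and evaluate $\sum_\varepsilon\varepsilon^S\Delta(\varepsilon x)$ for $S=\{2,4,\dots\}$, which amounts to computing one coefficient of (3). For the GUE theorem they refer to [4, 5]. Removing cross terms by averaging over phases is familiar from Kostlan's theorem on the moduli of Ginibre eigenvalues and its extensions [6, 8]. There the orthogonal terms are single monomials, whereas here they are products of complementary minors.

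## 4. The same two steps for higher powers

This section is not needed for the theorem. It shows that the shorter argument also yields the known power-map decompositions of [3, 5, 10].

Fix $M\ge1$, and let $C_M$ be the group of $M$th roots of unity. For $0\le r<M$, let $n_r$ be the number of exponents in $\{0,\dots,n-1\}$ congruent to $r$ modulo $M$. For $z\in\mathbb C^m$, put

$$
D_{r,M}(z)=\det\big(z_j^{\,M(i-1)+r}\big)_{i,j=1}^m=\Delta(z_1^M,\dots,z_m^M)\prod_j z_j^{\,r}.
$$

**Proposition.** *Let $\mu$ be a $\sigma$-finite measure on $\mathbb C$, invariant under multiplication by $C_M$, with $0<\int|\Delta|^2\,d\mu^{\otimes n}<\infty$. Let $Z$ have law proportional to $|\Delta|^2\,d\mu^{\otimes n}$. Let $Z^{(0)},\dots,Z^{(M-1)}$ be independent, with $Z^{(r)}$ having law proportional to $|D_{r,M}|^2\,d\mu^{\otimes n_r}$. Then the multiset of $M$th powers of the coordinates of $Z$ has the same law as the multiset of $M$th powers of all the coordinates of $Z^{(0)},\dots,Z^{(M-1)}$.*

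*Proof.* Group the rows of $\Delta$ by their exponents modulo $M$, and apply Laplace's expansion repeatedly. For $\omega\in C_M^n$, this gives

$$
\Delta(\omega z)=\sum_{(S_0,\dots,S_{M-1})}\pm\prod_{r}\Big(D_{r,M}(z_{S_r})\prod_{j\in S_r}\omega_j^{\,r}\Big).
$$

The sum runs over ordered partitions of $\{1,\dots,n\}$ with $|S_r|=n_r$. Distinct partitions give distinct characters $\omega\mapsto\prod_r\prod_{j\in S_r}\omega_j^{\,r}$ of $C_M^n$, and distinct characters are orthogonal. Therefore

$$
\sum_{\omega\in C_M^n}|\Delta(\omega z)|^2=M^n\sum_{(S_0,\dots,S_{M-1})}\prod_r|D_{r,M}(z_{S_r})|^2.
$$

Multiply by $f(z_1^M,\dots,z_n^M)$, where $f\ge0$ is symmetric and measurable, and integrate against $\mu^{\otimes n}$. The terms on the left have equal integrals by the invariance of $\mu$. The terms on the right have equal integrals by the symmetry of $f$.

Taking $f=1$ shows that the normalizing integral of each $Z^{(r)}$ is positive and finite. Dividing the identity for general $f$ by the identity for $f=1$ gives the claim. $\blacksquare$

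For $M=2$ and $\mu$ supported on $\mathbb R$, this is Forrester's decomposition for even weights [5]. For $\mu$ uniform on the unit circle, it is Rains' theorem on powers of Haar unitary matrices [10]. For radially symmetric $\mu$, it is Dubach's power decomposition [3].
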